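# Entanglement Speed Limits with Ancillas: Fubini–Study Length, Rényi Entropies, and Unitary Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound how fast a unitary flow changes entanglement when both parties hold arbitrary ancillas and the generator touches a $d$-dimensional subsystem of one party. The von Neumann rate is at most $(2\ln d+\ln2+o(1))\sigma_H$, where $\sigma_H$ is the energy uncertainty. For every $d\ge2$, our constant is below the best published constant for the weaker, operator-norm form of this inequality. We also prove one speed limit for all Rényi indices $\alpha\ge1/2$. It is exact at $\alpha=1/2$ and $\alpha=\infty$, and optimal within a factor $1.31$ in between. As an application, we bound the mean eigenstate entanglement produced by the Wegner Wilson flow by a state-independent bulk length.

## I. Introduction

A many-body localized (MBL) Hamiltonian is expected to be diagonalized by a quasilocal unitary, so that its eigenstates obey an area law [1]. The Wegner Wilson flow (WWF) builds a diagonalizing unitary continuously [2], and its flow time can be read as a bulk coordinate [3]. One would like a length in this bulk that controls the entanglement on the boundary.

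Hamilton and Clark [4] approached this through the inequality $|\dot E|\le2\sigma_H\sigma_K$. Here $E$ is the entanglement entropy and $\sigma_H$ is the Fubini–Study speed. The factor $\sigma_K$, the standard deviation of the modular Hamiltonian $K$, is the information fluctuation complexity (IFC). Bounding the IFC gave the ancilla-free small incremental entangling (SIE) theorem with $c=2$. That bound involves the dimension of an entire party. On a lattice it therefore grows with the volume, even when the generator acts only near the cut.

In this work we remove that restriction. In Sec. II we replace the IFC by a fluctuation that is bounded independently of the ancillas. We then treat the Rényi entropies and show how sharp both bounds are. Sec. III recasts the first bound as a statement about Fubini–Study length, and Sec. IV applies it to the WWF.

## II. Entanglement Speed Limits

Logarithms are natural and all spaces are finite dimensional. Alice holds $A$, which includes any ancilla of hers. Bob holds a subsystem $B$ of dimension $d\ge2$ and an ancilla $R$. A pure state evolves by $i\dot\psi=H(t)\psi$, where $H(t)$ is continuous and acts on $AB$. We write
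$$E=S(\rho_A),\qquad \sigma_H^2=\langle H^2\rangle-\langle H\rangle^2,\qquad m=\min(d,\dim R),\qquad n=dm\le d^2 .$$
Terms acting on one party alone do not affect the Schmidt spectrum and may be dropped. For a mixed state, our bounds with $n=d^2$ apply to either party's entropy, by giving a purification to the other party.

Bravyi [5] found the optimal ancilla-free rate for pure states and recorded Kitaev's conjecture that $|\dot E|\le c\|H\|\ln d$ holds with ancillas. This was proved in Ref. [6] and sharpened in Ref. [7]. The best published bound is Stottmeister's [8],
$$|\dot E|\le d^2h_2(d^{-2})\,\|H\|\le(2\ln d+1)\|H\|, \tag{1}$$
where $h_2$ is the binary entropy.

Naseri [9] posed the ancilla-assisted problem with $\sigma_H$ in place of $\|H\|$, and studied it as a matrix optimization. A bound of that type also follows from the continuity argument of Tan and Tan [10]. It reads $|\dot E|\le2\sigma_H\sqrt V$, where $V$ is the variance of $X=\ln\rho_R-\ln\rho_{BR}$. Following Dupuis and Fawzi [11], $V$ can be controlled by the moments $\langle e^{\pm X}\rangle\le d$. These constraints allow $X=\pm\operatorname{arccosh}d$ with equal probability. On their own they cannot give a constant below $2\operatorname{arccosh}d$, which exceeds the constant in Eq. (1).

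Our first result has the variance form and also improves on Eq. (1).

**Theorem 1.** *For every state and all ancillas,*
$$|\dot E|\le C(n)\,\sigma_H,\qquad C(n)=\max_{0<q\le1}2\sqrt{q(1-q)}\,\ln\Big(1+\frac{n-1}{q}\Big). \tag{2}$$
*The constant is increasing in $n$, satisfies $C(n)=\ln(2n)+O(1/\ln n)$, and obeys $C(d^2)<d^2h_2(d^{-2})$ for every $d\ge2$.*

To prove this, take the Schmidt decomposition
$$\psi=\sum_a\sqrt{\lambda_a}\,\phi_a,\qquad \phi_a=|a\rangle_A|v_a\rangle_{BR},\qquad\lambda_1\ge\lambda_2\ge\dots>0 .$$
Let $K=-\ln\rho_A$ on the support of $\rho_A$, and $K=0$ elsewhere. Schmidt coefficients are locally Lipschitz in time, so an eigenvalue that vanishes at $t_0$ is $O((t-t_0)^2)$. It does not contribute to the derivative of $E$, or of $\operatorname{Tr}\rho_A^\alpha$ for $\alpha>1/2$. First-order perturbation theory therefore gives $\dot E=i\langle[H,K]\rangle$.

Every Hermitian operator $h$ on $R$ commutes with $H$ and $K$. Robertson's inequality then yields
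$$|\dot E|=|\langle[H,Y]\rangle|\le2\sigma_H\sigma_Y,\qquad Y=K-h. \tag{3}$$
The choice $h=0$ is the one in Ref. [4], and $h=-\ln\rho_R$ leads to $V$. We make a different choice.

*Removing the ancilla.* Let $R_a\subseteq R$ be the span of the supports of $\operatorname{Tr}_B|v_b\rangle\langle v_b|$ for $b\le a$, with $R_0=\{0\}$. Each support has dimension at most $m$, so $\dim R_a-\dim R_{a-1}\le m$. Choose an orthonormal basis of each $R_a\ominus R_{a-1}$, and call the resulting vectors $r_j$. Write $a(j)=a$ when $r_j\in R_a\ominus R_{a-1}$. Define
$$h=-\sum_j\ln\lambda_{a(j)}\,|r_j\rangle\langle r_j|,\qquad P_{aj}=\langle v_a|\big(1_B\otimes|r_j\rangle\langle r_j|\big)|v_a\rangle .$$
This construction has three properties.

1. $P_{aj}=0$ for $a<a(j)$, because $r_j$ is orthogonal to $R_{a(j)-1}$.
2. $\sum_aP_{aj}\le d$, because the $v_a$ are orthonormal and $1_B\otimes|r_j\rangle\langle r_j|$ has trace $d$.
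3. Each $a$ equals $a(j)$ for at most $m$ values of $j$.

In the state $\psi$, the observable $Y$ takes the value $\ln(\lambda_{a(j)}/\lambda_a)$ with probability $\lambda_aP_{aj}$. The first property makes this value nonnegative. The other two give
$$\langle e^Y\rangle=\sum_j\lambda_{a(j)}\sum_aP_{aj}\le d\sum_j\lambda_{a(j)}\le dm\sum_a\lambda_a=n. \tag{4}$$
Thus $Y$ satisfies the same two constraints as the modular Hamiltonian of an $n$-dimensional system, however large the ancillas are.

*Bounding the fluctuation.* We use the classical two-point argument for moment problems; compare the variance bound of Reeb and Wolf [12]. If $Y=0$ almost surely, there is nothing to prove. Otherwise set
$$y=\langle Y^2\rangle/\langle Y\rangle,\qquad q=\langle Y\rangle^2/\langle Y^2\rangle\in(0,1].$$
The variable equal to $y$ with probability $q$, and to $0$ otherwise, has the same first two moments as $Y$.

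Let $T$ be the quadratic polynomial with $T(0)=1$ and $T(y)=T'(y)=e^y$. The Hermite remainder formula gives $e^x-T(x)=e^\zeta x(x-y)^2/6$ for some real $\zeta$, and this is nonnegative for $x\ge0$. Hence
$$n\ge\langle e^Y\rangle\ge\langle T(Y)\rangle=1-q+qe^y .$$
So $y\le\ln(1+(n-1)/q)$. Since $\sigma_Y^2=q(1-q)y^2$, we obtain
$$2\sigma_Y\le C(n). \tag{5}$$
Together with Eq. (3), this proves Eq. (2).

*Estimating the constant.* Put $q=(1+e^{2x})^{-1}$ and $\Lambda=\ln(2n-1)>1$. Then
$$C(n)=\max_x\frac{\ln\big(n+(n-1)e^{2x}\big)}{\cosh x}.$$
At $x=0$ the quotient equals $\Lambda$, and for $x<0$ it is smaller. For $x\ge0$ the numerator is at most
$$\Lambda+x+\ln\cosh x\le\Lambda-1+\sinh x+\cosh x.$$
Since $\operatorname{sech}^2x+\tanh^2x=1$, the Cauchy–Schwarz inequality gives
$$\Lambda\le C(n)\le1+\sqrt{1+(\Lambda-1)^2}\le\Lambda+\frac1{2(\Lambda-1)}. \tag{6}$$
This proves the asymptotic formula.

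For $n=9$ and for $n\ge16$, Eq. (6) gives $C(n)<\ln n+0.91$. Meanwhile
$$nh_2(1/n)-\ln n=(n-1)\ln\frac n{n-1}$$
increases with $n$ and exceeds $0.94$ at $n=9$. This settles the comparison for $d\ge3$.

For $d=2$ we show that $\ln(4+3u^2)\le1.115\,(u+1/u)$ for all $u=e^x>0$. If $u\le2/\sqrt3$, the left side is at most $\ln8<2.23$. For $u\ge2/\sqrt3$ it is concave, so it lies below its tangent at $u=2$, which is less than $1.273+0.75u$. The claim follows from
$$0.365u+1.115/u\ge2\sqrt{0.365\cdot1.115}>1.275 .$$
Hence $C(4)\le2.23<\ln(256/27)=4h_2(1/4)$, which completes the proof. ∎

We turn to the Rényi entropies $S_\alpha=(1-\alpha)^{-1}\ln\operatorname{Tr}\rho_A^\alpha$. Rate bounds for $\alpha>1$ were given in Refs. [13,14]. Kim *et al.* [15] reached all $\alpha\ge1/2$, and showed that no bound holds below $1/2$. Their spectral SIE theorem is $|\dot S_\alpha|\le c_\alpha J$, with $c_{1/2}=c_\infty=2$ and $c_1=4/e$. The spectral-entangling strength is
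$$J=\sup_{\phi\ \mathrm{product}}\|H\phi\|_1 ,$$
where $\phi$ is a unit vector and $\|\cdot\|_1$ is the sum of Schmidt coefficients. This bound is linear in $J$ at every $\alpha$, so it does not recover the logarithm in Eq. (1).

We need one more parameter. For a product unit vector $\phi=x\otimes z$, let
$$Q_\phi=(1-|x\rangle\langle x|)\otimes(1-|z\rangle\langle z|).$$
Let $k$ be the largest Schmidt rank of $Q_\phi H\phi$ over all such $\phi$. It is at most the number of product terms needed to write $H$, not counting one-party terms. If $H$ acts on $AB$, then $k\le n-1$. Indeed, operators on $B$ map $z$ into a subspace of dimension at most $dm$ that contains $z$.

**Theorem 2.** *Let $H$ be any bipartite Hamiltonian with $\|H\|\le1$. Suppose that either $k\le\xi^2$ or $J\le\xi$, where $\xi>0$. For $1/2<\alpha<\infty$ and $\theta=(1-\alpha)/\alpha$,*
$$|\dot S_\alpha|\le\frac{2\sinh(\theta\operatorname{arcsinh}\xi)}{\theta}, \tag{7}$$
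*with the limiting value $2\operatorname{arcsinh}\xi$ at $\alpha=1$. The time-integrated bound also holds at $\alpha=1/2$ and $\alpha=\infty$.*

For a Hamiltonian on $AB$ we may rescale time and take $\xi^2=d^2-1$. This gives
$$|\dot S_\alpha|\le2\|H\|\,\frac{\sinh(\theta\operatorname{arccosh}d)}{\theta}. \tag{8}$$
Eq. (7) reproduces the bound $2J$ of Ref. [15] at the two endpoints. For large $J$ it lowers the linear dependence to $J^{|\theta|}$ in between, and to $\ln J$ at $\alpha=1$. It also gives $|\dot E|\le2\|H\|\operatorname{arcsinh}\sqrt k$ for an interaction with $k$ product terms, whatever the dimensions.

The proof is a complex interpolation argument, in the spirit of the commutator estimates of Rochberg and Weiss [16]. Set $H_{ab}=\langle\phi_a|H|\phi_b\rangle$ and $p_a=\lambda_a^\alpha/\operatorname{Tr}\rho_A^\alpha$. The Schrödinger equation gives
$$\langle a|\dot\rho_A|a\rangle=2\sum_b\sqrt{\lambda_a\lambda_b}\,\operatorname{Im}H_{ab}.$$
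For $\alpha\ne1$, it follows that
$$\dot S_\alpha=\frac2\theta\operatorname{Im}F(\theta),\qquad F(z)=\sum_{a,b}p_a^{(1-z)/2}\,p_b^{(1+z)/2}\,H_{ab}. \tag{9}$$
The function $F$ is entire and bounded on vertical strips. It satisfies $F(-\bar z)=\overline{F(z)}$, so it suffices to estimate $\operatorname{Im}F$ on the interval $(0,1)$.

On the imaginary axis, $F(iy)$ is the expectation of $H$ in the unit vector $\sum_bp_b^{(1+iy)/2}\phi_b$. Therefore $F(iy)\in[-1,1]$.

On the line $\operatorname{Re}z=1$ we have a convex combination,
$$F(1+iy)=\sum_bp_bw_b,\qquad w_b=H_{bb}+\sum_{a\ne b}(p_b/p_a)^{iy/2}H_{ab}.$$
Put $s=\operatorname{arcsinh}\xi$. Let $\mathcal E_s$ be the filled ellipse with foci $\pm1$ and semiaxes $\cosh s$ and $\sinh s=\xi$. We claim that every $w_b$ lies in $\mathcal E_s$.

For any vector $\chi$ we have $\sum_a|\langle\phi_a|\chi\rangle|\le\|\chi\|_1$, because the trace norm of a matrix dominates the sum of the moduli of its diagonal entries. If $J\le\xi$, this gives $|w_b|\le\xi$, and the claim follows.

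If instead $k\le\xi^2$, we use $Q_{\phi_b}\phi_a=\phi_a$ for $a\ne b$ to get
$$\sum_{a\ne b}|H_{ab}|\le\|Q_{\phi_b}H\phi_b\|_1\le\xi\,\|Q_{\phi_b}H\phi_b\|\le\xi\sqrt{1-H_{bb}^2}.$$
For every angle $\gamma$, the Cauchy–Schwarz inequality then gives
$$\operatorname{Re}(e^{-i\gamma}w_b)\le H_{bb}\cos\gamma+\xi\sqrt{1-H_{bb}^2}\le\sqrt{\cos^2\gamma+\xi^2}.$$
The right side is the support function of $\mathcal E_s$, so the claim holds in this case too. By convexity, $F(1+iy)\in\mathcal E_s$.

Now consider the Green function of the complement of $[-1,1]$,
$$g(w)=\operatorname{arccosh}\frac{|w-1|+|w+1|}2 .$$
It is continuous and subharmonic on $\mathbb C$, vanishes on $[-1,1]$, and has sublevel sets $\{g\le s\}=\mathcal E_s$ [17]. The function $g(F(z))-s\operatorname{Re}z$ is thus subharmonic and bounded on the strip $0\le\operatorname{Re}z\le1$, and nonpositive on both boundary lines. By the Phragmén–Lindelöf principle it is nonpositive throughout the strip.

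So $F(\theta)\in\mathcal E_{\theta s}$ for $0<\theta<1$, and hence $|\operatorname{Im}F(\theta)|\le\sinh(\theta s)$. This proves Eq. (7) for $\alpha\ne1$. At a fixed state, $\dot S_\alpha\to\dot E$ as $\alpha\to1$, which gives the case $\alpha=1$. The endpoints follow by integrating in time and then taking limits in $\alpha$. ∎

*Sharpness in the dimension.* We adapt Bravyi's extremal ancilla-free example [5]. Take $\dim R=m\le d$ and $\dim A=n$, and now write $k=n-1$. Let $v_0,\dots,v_k$ be an orthonormal basis of $BR$ with $v_0$ maximally entangled, and set
$$\psi_0=|0\rangle|v_0\rangle,\qquad\psi_1=k^{-1/2}\sum_{a=1}^k|a\rangle|v_a\rangle .$$
Both states have marginal $1_R/m$ on $R$. Therefore $\psi_j=(V_j\otimes1_R)\Omega$ for a fixed maximally entangled state $\Omega$ and isometries $V_0,V_1$ into $AB$. Their ranges are orthogonal, since the supports on $A$ are.

The Hamiltonian $H=i(V_1V_0^\dagger-V_0V_1^\dagger)$ acts on $AB$ and generates $\psi(t)=\cos t\,\psi_0+\sin t\,\psi_1$. Along this orbit $\sigma_H=\|H\|=1$. Define $y$ by $p_0/p_1=ke^{2y}$; it takes every real value for $0<t<\pi/2$. Eq. (9) gives
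$$\dot S_\alpha=\frac{2\sinh\!\big(\theta(y+\tfrac12\ln k)\big)}{\theta\cosh y}. \tag{10}$$

At $\alpha=1$ and $y=0$, the rate is $\ln(n-1)$. So Theorem 1 is optimal up to an additive $\ln2+O(1/\ln n)$.

For $m=d$, choose $e^y=1+\sqrt{1+1/k}$. Then Eq. (10) equals the right side of Eq. (8) divided by $\cosh y$. This factor is below $1.31$ for all $d\ge2$, and tends to $5/4$ as $d\to\infty$. In particular, the maximal Rényi rate is $\Theta(d^{|1-\alpha|/\alpha})$ for each fixed $\alpha\ge1/2$ other than $1$.

On the same orbit, $S_{1/2}=2\ln(\cos t+\sqrt k\sin t)$, and $S_\infty=-2\ln\cos t$ for $\tan t\le\sqrt k$. Their slopes approach $2\sqrt k$ as $t\downarrow0$ and as $\tan t\uparrow\sqrt k$, respectively. So Eq. (8) is exact at both endpoints.

*Sharpness in $J$.* Give each party the space $\bigoplus_{l=1}^N\mathbb C^{M^l}$, for an integer $M\ge2$. Let $\Phi_l$ be the maximally entangled state of layer $l$, and take
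$$H=\frac i2\sum_{l=1}^{N-1}\big(|\Phi_{l+1}\rangle\langle\Phi_l|-|\Phi_l\rangle\langle\Phi_{l+1}|\big),\qquad\|H\|\le1 .$$
Put $\xi=\cosh(\frac12\ln M)$. For a product unit vector $x\otimes z$, possibly including ancillas, let $x_l$ and $z_l$ be the components in layer $l$. We have $\|H\Phi_l\|_1\le M^{l/2}\xi$, and the ancilla vector $\langle\Phi_l|x\otimes z\rangle$ has $\|\cdot\|_1$ at most $M^{-l/2}\|x_l\|\|z_l\|$. Summing over $l$ shows that $J\le\xi$.

Choose $\psi=\sum_a\sqrt{\lambda_a}|aa\rangle$ with $\lambda_a\propto M^{-l/\alpha}$ on layer $l$, so that $p_a=1/(NM^l)$. Eq. (9) gives
$$\dot S_\alpha=\Big(1-\frac1N\Big)\frac{2\sinh(\theta\operatorname{arccosh}\xi)}\theta .$$
As $N\to\infty$, this matches Eq. (7) up to a factor $1+O(\xi^{-2})$, uniformly in $\alpha$. The dependence on $J$ is therefore asymptotically optimal, including its constant.

## III. Connecting to Quantum Information Geometry

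The Fubini–Study length of the flow is $d_{FS}=\int\sigma_H\,dt$. Its efficiency, as used in Ref. [4], is $\varepsilon=\arccos|\langle\psi(t)|\psi(0)\rangle|/d_{FS}$. Integrating Theorem 1 gives
$$|E(t)-E(0)|\le C(n)\,d_{FS}=\frac{C(n)}{\varepsilon}\arccos|\langle\psi(t)|\psi(0)\rangle|, \tag{11}$$
where the last form assumes $\varepsilon>0$. The corresponding bound in Ref. [4] contains the dimension of a whole party. Eq. (11) contains only the dimension that the generator touches.

The same length controls the full entanglement spectrum, viewed as the probability measure $\nu_t=\sum_a\lambda_a\delta_{-\ln\lambda_a}$. For smooth $f$ with $|f'|\le1$,
$$\frac d{dt}\int f\,d\nu_t=i\langle[H,f(K)-f'(K)]\rangle .$$
The term $f'(K)$ contributes at most $2\sigma_H$. From $f(K)$ we may subtract the ancilla operator $f(h+\langle Y\rangle)$. On the joint spectrum of $K$ and $h$, the difference is bounded by $|Y-\langle Y\rangle|$, so by Eq. (5) it contributes at most $C(n)\sigma_H$. Kantorovich–Rubinstein duality now bounds the Wasserstein distance:
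$$W_1(\nu_t,\nu_0)\le\big(C(n)+2\big)\,d_{FS}. \tag{12}$$

Finally, $\dot E$ is linear in the generator. Suppose that $H=\sum_\ell H_\ell$ up to one-party terms, where $H_\ell$ touches a subsystem of dimension $d_\ell$ on Bob's side. Applying Theorem 1 to each term gives
$$|E(t)-E(0)|\le\sum_\ell C(d_\ell^2)\int_0^t\sigma_{H_\ell}\,dt'. \tag{13}$$
Operator-norm estimates of this type underlie area-law stability [6] and entanglement bounds on circuit cost [18]. Variances have the advantage that they average over a basis to a Frobenius norm.

## IV. Wegner Wilson Flow and MBL

Consider a chain of $L$ qubits with Hamiltonian $H_0$. The WWF is
$$\frac{dU}{d\beta}=\eta U,\qquad\eta=[H_{\rm diag}(\beta),H(\beta)],\qquad H(\beta)=UH_0U^\dagger,\qquad U(0)=1,$$
where the diagonal part is taken in the computational basis $\{|\mathbf b\rangle\}$. When the flow converges to a diagonal Hamiltonian, the states $U^\dagger(\beta)|\mathbf b\rangle$ converge to eigenstates of $H_0$.

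Write $\|X\|_2^2=2^{-L}\operatorname{Tr}X^\dagger X$. The bulk length studied in Refs. [3,4] is $D_X=\int\|\eta\|_2\,d\beta$. It also counts rotations that take place entirely on one side of a cut.

Fix a cut and expand the Hermitian generator $i\eta$ in Pauli strings. Let $G_\ell$ collect the strings that cross the cut and whose rightmost site lies $\ell$ sites beyond it. They may extend arbitrarily far to the left. Define
$$D_\ell=\int_0^{\beta_*}\|G_\ell(\beta)\|_2\,d\beta,\qquad\mathcal D=\sum_{\ell\ge1}(\ell\ln4+1)\,D_\ell .$$
Let $E_{\rm op}(U)$ be the entanglement of the Choi state of $U$, with each site grouped together with its copy.

**Corollary.** *For every flow time $\beta_*$,*
$$2^{-L}\sum_{\mathbf b}E\big(U^\dagger(\beta_*)|\mathbf b\rangle\big)\le\mathcal D,\qquad E_{\rm op}\big(U(\beta_*)\big)\le\mathcal D. \tag{14}$$

To see this, follow the states $U(\beta)U^\dagger(\beta_*)|\mathbf b\rangle$ from $\beta=0$ to $\beta_*$. They evolve under $i\eta$, form an orthonormal basis at each $\beta$, and end as product states. Apply Eq. (13) with $d_\ell=2^\ell$ and $C(4^\ell)\le\ell\ln4+1$. By the Cauchy–Schwarz inequality, the basis average of $\sigma_{G_\ell}$ is at most $\|G_\ell\|_2$. This proves the first bound.

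For the second, apply Eq. (13) to the Choi state, treating the copies as ancillas. It starts unentangled across the cut and satisfies $\langle G_\ell^2\rangle=\|G_\ell\|_2^2$ throughout. ∎

The first bound also holds within a conserved magnetization sector, with the trace restricted to that sector and normalized there. Eq. (1) would give Eq. (14) only with operator norms, which can be exponentially larger.

The length $\mathcal D$ requires no Schmidt decompositions and no assumption about the IFC. It vanishes for flows that factorize across the cut. For example, in a chain of identical decoupled dimers, $\eta$ is a sum of traceless dimer terms. Then $D_X$ is $\sqrt{L/2}$ times its single-dimer value, while $\mathcal D$ is independent of $L$.

More generally, suppose the flow diagonalizes $H_0$ and $D_\ell=O(\ell^{-2-\delta})$ for some $\delta>0$, uniformly in $L$ and $\beta_*$. Then the mean eigenstate entanglement obeys an area law. This answers the upper-bound part of the question in Ref. [4] about a bulk measure for WWF entanglement. We have not proved such decay for the disordered Heisenberg chain.

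In summary, Theorem 1 extends the uncertainty-relation approach to arbitrary ancillas and improves the published SIE constant in every dimension. Theorem 2 determines the order of the maximal rate for every Rényi index $\alpha\ge1/2$. We have not determined the optimal additive constant in Theorem 1, which asymptotically lies between $0$ and $\ln2$. Nor have we closed the factor of at most $1.31$ in Eq. (8) away from the endpoints.
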